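\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cS{\mathcal{S}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Sym{Sym}

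\title[Generic cohomology of representations]{Generic cohomology of representations of fundamental groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$ and let $L$ be a very ample divisor with $L-K_X$ effective. We construct one divisor of $X$ on which, for every semisimple local system $V$ and every $k<n$, the group $H^k(X,V)$ is supported up to codimension $C_n\rk(V)L^n/\epsilon(L)$. Here $\epsilon(L)$ is the Seshadri constant at a very general point. In degree $n-1$ the bound is optimal up to the constant. It applies to deformations of representations, to transcendental cohomology in finite covers, and to Hodge classes of degree four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth complex projective variety $X$ of dimension $n$, a large amount of cohomology in degree $k<n$ usually has a geometric cause. It may be pulled back through a fibration, as in the theorem of Castelnuovo and de Franchis. It may also be supported on a divisor, as happens after blowing up. In this article we prove a quantitative form of this alternative, with coefficients in any semisimple representation of the fundamental group.

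These twisted groups govern representation varieties. By Goldman--Millson \cite{GM}, the formal local ring at a representation $\rho$ is controlled by $H^1$ and $H^2$ of the adjoint local system. Eyssidieux--Simpson \cite{ES} and Lef\`evre \cite{Lefevre} put a mixed Hodge structure on this ring when $\rho$ comes from a variation of Hodge structure. Their results constrain the shape of the ring. We use Hodge theory to constrain the size and the support of the cohomology itself.

For an ample divisor $L$, write $\epsilon(L)$ for its Seshadri constant at a very general point $x$, that is, the infimum of $L\cdot\Gamma/\operatorname{mult}_x\Gamma$ over the curves $\Gamma$ through $x$. If $L$ is very ample then $1\leq\epsilon(L)\leq(L^n)^{1/n}$.

\begin{theorem*}
For every $n\geq2$ there is a constant $C_n$ with the following property. Let $X$ be a smooth connected projective variety of dimension $n$, and let $L$ be a very ample divisor with $H^0(X,L-K_X)\neq0$. Then there is a divisor $W\subset X$ such that, for every semisimple complex local system $V$ on $X$ and every $k<n$,
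\begin{equation}\label{eq:main}
\rk\big(H^k(X,V)\longrightarrow H^k(X\setminus W,V)\big)\ \leq\ C_n\,\rk(V)\,\frac{L^n}{\epsilon(L)} .
\end{equation}
\end{theorem*}

Counting cells gives a bound of order $\rk(V)L^n$, so the content of the theorem is the denominator. Note also that $W$ does not depend on $V$. Unless $X$ is fibred by subvarieties of small degree, $\epsilon(L)$ is of order $(L^n)^{1/n}$. The right-hand side is then of order $\rk(V)(L^n)^{1-1/n}$, which products of curves attain for $k=n-1$.

The theorem is not limited to holomorphic forms. For $V=\CC$ and $n\geq3$ it bounds the transcendental part of $H^2$. For $n\geq5$ it shows that the Hodge conjecture in codimension two holds up to a space of dimension $C_nL^n/\epsilon(L)$. For $k<n-1$ we expect the denominator $\epsilon(L)^{n-k}$, and we do not prove this; see Remark~\ref{rem:sharp}.

Earlier control of cohomology outside the middle degree comes mostly from an auxiliary structure. Generic vanishing \cite{GL} and the inequalities deduced from it \cite{PP,LP} use the Albanese map and local systems of rank one; see \cite{MP} for surfaces. The results of Gromov \cite{Gromov} and Sarnak--Xue \cite{SX} use curvature or arithmetic, and those of Deng--Wang \cite{DW} use a large linear representation. Here the only input is the local positivity of $L$.

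Let us describe the method. Take general linear sections $Y\subset X'\subset X$ of dimensions $k$ and $k+1$. The part of the cohomology to be bounded, of dimension $t$, defines a K\"unneth component $\alpha$ of the diagonal on $Y\times X'$. Both its squared norm and its integral over the diagonal of $Y$ are $t$. We restrict $\alpha$ to a hypersurface with multiplicity about $\epsilon(L)$ along the diagonal, and compare these two numbers through the Hodge--Riemann relations. The hypersurface has large degree along $Y$ and bounded degree along $X'$. This costs nothing, because $\alpha$ is killed by the hyperplane class of $Y$. The difficulty is the base locus of the linear system. We show that, apart from the diagonal, none of its components dominates both factors. The divisor $W$ is chosen to contain their images, and then they do not contribute.

Several ingredients come from elsewhere. Unbalanced divisors singular along the diagonal go back to Vojta \cite{Vojta}. Differentiation in the parameter direction is due to Ein--K\"uchle--Lazarsfeld \cite{EKL}. The closest work in method is the recent paper of Xu on Calabi--Yau varieties \cite{Xu}. It also uses a K\"unneth class on a product with a $k$-dimensional factor, together with a growth estimate for harmonic norms of the same kind as our Proposition~\ref{prop:growth}.

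Sections~\ref{sec:harmonic} and~\ref{sec:norm} contain the Hodge theory. The linear system is built in section~\ref{sec:system} and the class $\alpha$ in section~\ref{sec:class}. We prove the theorem in section~\ref{sec:proof} and draw consequences in section~\ref{sec:consequences}. The letter $C$ denotes positive constants depending only on $n$.

\section{Harmonic bundles}\label{sec:harmonic}

We first recall what we need from \cite{Corlette} and \cite[\S\S~1--2]{Simpson}. A semisimple local system $V$ on a compact K\"ahler manifold $M$ has a harmonic metric $h$. Its flat connection splits as
\[
D=D'+D'',\qquad D'=\partial+\bar\phi,\qquad D''=\bar\partial+\phi,
\]
where $\partial+\bar\partial$ is unitary and $\phi+\bar\phi$ is self-adjoint. Pull-backs, duals and tensor products of harmonic bundles are harmonic bundles.

Call a form \emph{biclosed} if it is killed by $D'$ and $D''$. For any K\"ahler form $\kappa$ the K\"ahler identities hold. Hence harmonic forms are biclosed, and they are preserved by multiplication by $\kappa$ and by its adjoint $\Lambda$. In particular hard Lefschetz holds. The \emph{principle of two types} says that a biclosed form in $\operatorname{Im}D'+\operatorname{Im}D''$ lies in $\operatorname{Im}D'D''$. So every class has a biclosed representative, unique modulo $\operatorname{Im}D'D''$.

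Let $J$ act by $i^{p-q}$ on forms of type $(p,q)$. If $y$ is biclosed then $Jy$ is closed for $\partial+\bar\partial-\phi-\bar\phi$. Through $h$ it therefore defines a closed form $y^\vee$ with values in $V^*$, which is again biclosed. We get an antilinear isomorphism $y\mapsto y^\vee$ from $H^\bullet(M,V)$ to $H^\bullet(M,V^*)$ and a sesquilinear pairing
\[
\langle x,y\rangle:=x\cup y^\vee\in H^\bullet(M,\CC).
\]
Neither depends on $\kappa$. Both commute with pull-back and with multiplication by divisor classes.

\begin{definition}
The \emph{Hodge norm} $\|x\|_\kappa$ of a class $x$ is the least $L^2$ norm of a closed form representing it. This is the norm of the harmonic representative.
\end{definition}

The map $y\mapsto y^\vee$ preserves Hodge norms. By Weil's formula for the star operator, a primitive class $x$ of degree $j\leq d=\dim M$ satisfies
\begin{equation}\label{eq:HR}
\int_M\langle x,x\rangle\,\kappa^{d-j}=\pm(d-j)!\,\|x\|_\kappa^2 .
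\end{equation}
The sign depends only on $j$, and it is $(-1)^{j/2}$ for even $j$.

For a divisor $W$ in a smooth projective variety $X$, put
\[
K^j(V):=\Ker\big(H^j(X,V)\to H^j(W,V)\big).
\]
This is also the image of $H^j_c(X\setminus W,V)$.

\begin{lemma}\label{lem:kernel}
For $V$ semisimple, $y\mapsto y^\vee$ maps $K^j(V)$ onto $K^j(V^*)$.
\end{lemma}

\begin{proof}
Let $\sigma:X^+\to X$ be a log resolution of $W$ which is an isomorphism outside $W$. Let $W_i$ be the smooth components of $\sigma^{-1}(W)$. It suffices to show that $y\in K^j(V)$ as soon as $\sigma^*y$ vanishes on every $W_i$, since this condition is preserved by $\vee$.

We follow Deligne's argument. Represent $\sigma^*y$ by a biclosed form, and write its restriction to $W_i$ as $D'D''u_i=D(D''u_i)$. The \v{C}ech coboundary of $(D''u_i)$ is biclosed and $D''$-exact, so it equals $(D'D''u_{ii'})$ for some forms $u_{ii'}$. Continuing in this way, we see that $\sigma^*y$ is exact in the \v{C}ech--de Rham complex of $\bigcup W_i$. So $\sigma^*y$ comes from $H^j_c(X\setminus W,V)$, and so does $y=\sigma_*\sigma^*y$.
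\end{proof}

\section{Variation of the Hodge norm}\label{sec:norm}

In this section $M$ is a compact connected K\"ahler manifold of dimension $2k$, with $1\leq k<n$, and $\cV$ is a harmonic bundle on $M$. We start with two immediate estimates. For classes $x,y$ of degree $2k$,
\begin{equation}\label{eq:CS}
\Big|\int_M\langle x,y\rangle\Big|\leq\|x\|_\kappa\|y\|_\kappa .
\end{equation}
If $\beta$ is a closed $(1,1)$-form with $0\leq\beta\leq c\kappa$, then for any class $x$
\begin{equation}\label{eq:product}
\|\beta x\|_\kappa\leq Cc\,\|x\|_\kappa .
\end{equation}

\begin{lemma}\label{lem:HR}
Every $x\in H^{2k}(M,\cV)$ satisfies
\begin{equation}\label{eq:middle}
\|x\|_\kappa^2\leq(-1)^k\int_M\langle x,x\rangle+\|\kappa x\|_\kappa^2 .
\end{equation}
Let $e\in H^2(M,\cV)$. If $\cV=\CC$ then
\begin{equation}\label{eq:two}
\|e\|_\kappa^2\leq C\Big|\int_M\langle e,e\rangle\kappa^{2k-2}\Big|+C\,\frac{|\int_Me\kappa^{2k-1}|^2}{\int_M\kappa^{2k}} .
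\end{equation}
If $H^0(M,\cV)=0$, the same holds without the last term.
\end{lemma}

\begin{proof}
Write $x=\sum x_r$, where $x_r$ is $\kappa^r$ times a primitive class. This sum is orthogonal, and
\[
\int_M\langle x,x\rangle=\sum(-1)^{k-r}\|x_r\|_\kappa^2,\qquad
\|\kappa x\|_\kappa^2=\sum r(r+1)\|x_r\|_\kappa^2 .
\]
This gives \eqref{eq:middle}. For \eqref{eq:two}, write $e=e_0+\kappa s$ with $e_0$ primitive and $s\in H^0(M,\cV)$, and use \eqref{eq:HR}.
\end{proof}

The next lemma lets us work with classes that are only pulled back from K\"ahler classes.

\begin{lemma}\label{lem:limit}
Let $f:M\to N$ be a holomorphic map to a compact K\"ahler manifold $(N,\omega)$, generically finite onto its image. Let $\beta$ be a K\"ahler form on $M$. Assume that $\cV$ and $x\in H^{2k}(M,\cV)$ are pulled back from $N$. Then
\[
\|\eta\beta x\|_{f^*\omega+\eta\beta}\longrightarrow0\qquad(\eta\to0^+).
\]
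If moreover $f^*\omega\cdot x=0$ in cohomology, then $(-1)^k\int_M\langle x,x\rangle\geq0$.
\end{lemma}

\begin{proof}
Represent $x$ by a form $\xi$ pulled back from $N$. For the metrics $f^*\omega+\eta\beta$, the pointwise norms of $\xi$ and of $\eta\beta$ are bounded independently of $\eta$. The second tends to $0$ wherever $f$ is an immersion. The volume forms decrease with $\eta$, so dominated convergence proves the first claim. The second follows by letting $\eta\to0$ in \eqref{eq:middle}.
\end{proof}

When $k$ directions of the metric are stretched by a factor $\tau$, the squared $L^2$ norm of a $2k$-form can decrease like $\tau^{-k}$. The point of the next proposition is that Hodge norms decrease strictly more slowly. Put
\[
b:=\binom{2k}{k},\qquad\gamma:=\frac1{2b}.
\]

\begin{proposition}\label{prop:growth}
Assume that $H^0(M,\cV)=0$ or that $\cV=\CC$. Let $\kappa_\tau=\kappa_0+\tau\lambda$, where $\kappa_0$ is a K\"ahler form and $\lambda$ is a closed semipositive $(1,1)$-form. For $x\in H^{2k}(M,\cV)$ put $f(\tau):=\|x\|^2_{\kappa_\tau}$. Then for $\tau\geq1$
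\[
\tau^{k-\gamma}f(\tau)\ \geq\ f(1)-2b\int_1^\tau u^{k-\gamma-1}g(u)\,du .
\]
Here $g=0$ in the first case, and $g(u)=|\int_Mx\kappa_u^k|^2/\int_M\kappa_u^{2k}$ in the second.
\end{proposition}

\begin{proof}
The function $f$ is locally Lipschitz. Let $\tau$ be a point where it is differentiable, and let $\xi$ be the $\kappa_\tau$-harmonic representative of $x$. The squared $L^2$ norm of the fixed form $\xi$ for $\kappa_u$ is at least $f(u)$, with equality at $u=\tau$. So these two functions of $u$ have the same derivative at $\tau$.

At a given point choose coordinates with
\[
\kappa_\tau=\sum_a i\,dz_a\wedge d\bar z_a,\qquad
\tau\lambda=\sum_a\theta_a\,i\,dz_a\wedge d\bar z_a,\qquad0\leq\theta_a\leq1 .
\]
Let $\xi_{PQ}$, for $|P|+|Q|=2k$, be the components of $\xi$ in the associated orthonormal basis. For $P=Q$ we take $\prod_{a\in P}i\,dz_a\wedge d\bar z_a$ as basis vector. Differentiating the pointwise norm and the volume form gives
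\[
-\tau f'(\tau)=\int_M\sum_{P,Q}w_{PQ}|\xi_{PQ}|^2\,dV,\qquad
w_{PQ}=\sum_{a\in P\cap Q}\theta_a-\sum_{a\notin P\cup Q}\theta_a .
\]
We have $w_{PQ}\leq k-1$ if $P\neq Q$, and $w_{PP}\leq k$. For distinct $P,Q$ of cardinality $k$,
\[
w_{PP}+w_{QQ}=2w_{PQ}\leq2(k-1).
\]
So at most one of the weights exceeds $k-1$.

Let $s=\sum_P\xi_{PP}=\Lambda^k\xi/k!$. There are $b$ terms in this sum, so Cauchy--Schwarz gives $|\xi_{PP}-s/b|^2\leq(1-1/b)|\xi|^2$. Hence
\[
|\xi_{PP}|^2\leq(1+\gamma)\Big(1-\frac1b\Big)|\xi|^2+\frac{1+2b}{b^2}|s|^2\leq(1-\gamma)|\xi|^2+2|s|^2
\]
for every $P$. Therefore
\[
-\tau f'(\tau)\leq(k-\gamma)f(\tau)+2\int_M|s|^2\,dV .
\]
Now $s$ is harmonic of degree zero, hence flat. In the first case it vanishes. In the second it is constant, and $\xi\wedge\kappa_\tau^k/k!=s\,dV$ gives $\int_M|s|^2dV=b\,g(\tau)$. Integrating the inequality finishes the proof.
\end{proof}

\section{Linear systems vanishing along the diagonal}\label{sec:system}

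From now on $X$ and $L$ are as in the theorem. We write
\[
v:=L^n,\qquad\epsilon:=\epsilon(L),\qquad R_a:=H^0(X,aL).
\]
On a product, $L_1$ and $L_2$ are the two pull-backs of $L$. We use the basic properties of Seshadri constants from \cite[Ch.~5]{Lazarsfeld}.

Since $L$ is very ample, the bundle $\Omega^{n-1}_X(nL)=T_X(K_X+nL)$ is globally generated. Multiplying by a section of $L-K_X$, we obtain generically independent sections
\[
\zeta_1,\dots,\zeta_n\in H^0\big(X,T_X((n+1)L)\big).
\]
They define an injection of sheaves
\begin{equation}\label{eq:omega}
\Omega^1_X\hookrightarrow\cO_X((n+1)L)^{\oplus n}.
\end{equation}

\begin{proposition}\label{prop:system}
There are positive integers $\ell,j,p'$ with $\epsilon/2\leq j/\ell\leq\epsilon$ and $p'\leq Cj$, a divisor $W\subset X$, and a subspace $\cS'\subset H^0(X\times X,p'L_1+2\ell L_2)$, such that:
\begin{enumerate}
\item every element of $\cS'$ vanishes to order at least $j/2$ along the diagonal $\Delta_X$;
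\item the base locus of $\cS'$ lies in $\Delta_X\cup(W\times X)\cup(X\times W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $N$, depending only on $n$, with $(1+(n+5)/N)^n<1+2^{-n}$. Let $\nu(j)=\binom{j+n-1}{n}$ be the colength of the $j$-th power of a maximal ideal. Fix a rational ratio $j/\ell\in[\epsilon/2,\epsilon)$, and take $j$ even and large. Then
\begin{equation}\label{eq:ratio}
\nu(j)\,\frac{\dim R_{(N+n+5)j}}{\dim R_{Nj}}<\nu(j)+\nu(j/2).
\end{equation}
As $j/\ell<\epsilon$, we may also assume the following for a very general $y\in X$: the space $R_\ell$ surjects onto $\cO_X(\ell L)/\fm_y^j$, and $\fm_y^j(\ell L)$ is globally generated. These conditions then hold on a dense Zariski open set $U$. Taking products of sections, we find that
\begin{equation}\label{eq:jets}
R_{2\ell}\longrightarrow\cO_X(2\ell L)/\fm_y^j\oplus\cO_X(2\ell L)/\fm_z^j
\end{equation}
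is onto for all distinct $y,z\in U$.

\emph{Counting.} Let $\cS\subset R_{Nj}\otimes R_{2\ell}$ be the space of sections of order at least $j$ along $\Delta_X$. By \eqref{eq:omega}, and since $2\ell\leq4j$,
\[
\operatorname{codim}\cS\leq\sum_{a<j}h^0\big(X,\Sym^a\Omega_X^1((Nj+2\ell)L)\big)\leq\nu(j)\dim R_{(N+n+5)j}.
\]
Put $\cS(y):=\{s(y,\cdot):s\in\cS\}\subset R_{2\ell}$. Choose a subspace $R'$ complementary to $\cS(y)$ for general $y$. Then $R_{Nj}\otimes R'$ meets $\cS$ only in $0$. By \eqref{eq:ratio} it follows that
\[
\operatorname{codim}\cS(y)=\dim R'<\nu(j)+\nu(j/2).
\]
All elements of $\cS(y)$ have order at least $j$ at $y$. Comparing with \eqref{eq:jets}, we conclude: for general $y$ and every $z\in U\setminus\{y\}$, some $s\in\cS$ has $\ord_z s(y,\cdot)<j/2$.

Now let $\Gamma\neq\Delta_X$ be any irreducible subvariety of $X\times X$ dominating both factors. By the above, some $s\in\cS$ has $\ord_\Gamma s<j/2$. Since $\Gamma$ dominates the second factor, generic smoothness gives
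\begin{equation}\label{eq:order}
\ord_y s(\cdot,z)=\ord_\Gamma s<j/2
\end{equation}
for general $(y,z)\in\Gamma$. This is \cite[Lemma~2.1]{EKL}.

\emph{Differentiating.} Fix $0\neq s_0\in R_1$. For every $a$ consider the following operators from $R_a$ to $R_{a+n+2}$: the multiplications by elements of $R_{n+2}$, and the maps
\[
s\longmapsto\zeta_i\,\lrcorner\,\big(s_0^{a+1}\,d(s/s_0^a)\big),\qquad1\leq i\leq n.
\]
Let $\cS'$ be spanned by the sections obtained from $\cS$ by applying $j/2$ of these operators in the first variable. Then $p'=Nj+(n+2)j/2$. Each operator has order at most one, so (1) holds.

At a general point $y$ these operators generate all derivatives. So by \eqref{eq:order} the base locus of $\cS'$ contains no $\Gamma$ as above. Each of its components other than $\Delta_X$ thus has a projection different from $X$. Take for $W$ a divisor containing these projections.
\end{proof}

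We fix this divisor $W$. Let $1\leq k<n$, and let $Y\subset X'\subset X$ be general linear sections of dimensions $k$ and $k+1$. Put $Z:=Y\times X'$, and let $\Delta\simeq Y$ be the diagonal in $Z$. Let $B$ be the blow-up of $Z$ along $\Delta$. Its exceptional divisor $E$ is a $\PP^k$-bundle over $\Delta$. We omit pull-backs from the notation.

The ideal of $\Delta$ is generated by sections of $L_1+L_2$. Hence $L_1+L_2-E$ is nef and
\[
H:=2L_1+2L_2-E
\]
is ample on $B$. The classes $H+E$, $H-E$ and $H-L_2$ are nef.

\begin{proposition}\label{prop:ample}
There are a smooth projective birational model $\pi:\widehat Z\to B$ and an ample $\QQ$-divisor
\[
A=a_1L_1+a_2L_2-\mu E-F
\]
on $\widehat Z$ with the following properties.
\begin{enumerate}
\item We have $\epsilon/4\leq\mu\leq\epsilon$, $0\leq a_1\leq C\mu$ and $0\leq a_2\leq4$, and $A-L_2$ is nef.
\item The divisor $F$ is effective and lies over
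\[
\Delta\ \cup\ \big((Y\cap W)\times X'\big)\ \cup\ \big(Y\times(X'\cap W)\big).
\]
Moreover $\pi_*F=F_1\times X'+Y\times F_2$, with $F_1,F_2$ effective and supported in $W$.
\item $A\,E\,L_1^kH^{k-1}=\mu v$, and $A\,E\,L_1^iH^{2k-1-i}\leq C\mu v$ for $0\leq i\leq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restrict $\cS'$ to $Z$. Resolve its base ideal by blow-ups of $B$ with centres over the base locus. The moving part, divided by $\ell$, is a nef class
\[
(p'/\ell)L_1+2L_2-\mu'E-F'.
\]
Here $\mu'\geq j/2\ell$, and $F'$ is effective and does not contain the strict transform of $E$. Multiply this class by $j/(2\ell\mu')\leq1$ and add $L_1+L_2$. Then add a very small multiple of an ample class $cH-F''$, with $F''$ effective and $\pi$-exceptional. The result satisfies (1) and (2). For the description of $\pi_*F$, note that $\Delta$ has codimension at least two and that $Y\not\subset W$.

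By the projection formula, the numbers in (3) can be computed on $E\subset B$. There $L_1=L_2$, the class $-E$ equals $H-4L_1$, and $\pi_*F$ restricts to an effective divisor pulled back from $\Delta$. The class $L_1^k$ is that of $v$ fibres $\PP^k$. This gives the equality. It also gives
\[
A\,E\,L_1^iH^{2k-1-i}\leq(a_1+a_2+\mu)\,E\,H^{2k},
\]
because $H-L_1$ is nef.

The class $H|_E$ is the tautological class of the globally generated bundle $\mathcal E=\Omega^1_{X'}(4L)|_Y$. So $E\,H^{2k}$ is the top Segre number of $\mathcal E$. It is at most $c_1(\mathcal E)^k$, since the difference is a sum of Schur classes, and these are nonnegative. By adjunction, $c_1(\mathcal E)$ is the restriction of $K_X+(n+3k+3)L$. This class is nef on $X$, and $L-K_X$ is effective. Hence $c_1(\mathcal E)^k\leq(n+3k+4)^kv$.
\end{proof}

Choose $q$ such that $qA$ is very ample, and a general $S\in|qA|$. It is smooth and connected of dimension $2k$, and $\pi_1(S)\to\pi_1(X)\times\pi_1(X)$ is onto by the Lefschetz theorem. \emph{All integrals over $S$, including squared norms, will be divided by $q$.} So integration over $S$ is intersection with $A$. This normalization does not affect the statements of section~\ref{sec:norm}.

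\section{The diagonal class}\label{sec:class}

We use the following form of weak Lefschetz, which holds for singular varieties.

\begin{lemma}\label{lem:gysin}
Let $M\subset\PP^m$ be a closed algebraic subset of dimension $d$, let $V$ be a local system on $M$, and let $M'$ be a general hyperplane section. A class $x\in H^j(M,V)$ with $j\geq d$ which is killed by the hyperplane class restricts to zero on $M'$.
\end{lemma}

\begin{proof}
A general hyperplane is transverse to a Whitney stratification of $M$. So there is a Thom isomorphism $H^j(M',V)\simeq H^{j+2}_{M'}(M,V)$. As $M\setminus M'$ is affine of dimension at most $d$, we have $H^{j+1}(M\setminus M',V)=0$. Thus the Gysin map is injective on $H^j(M',V)$, and it sends $x|_{M'}$ to zero.
\end{proof}

Let $V$ be an irreducible local system of rank $r$ on $X$. Define
\[
T:=\{u\in H^k(X,V)\ :\ L^{n-k}u\in K^{2n-k}(V),\ L^{n-k+1}u=0\},\qquad t:=\dim T.
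\]
Apply Lemma~\ref{lem:gysin} successively to the linear sections of $X$ and of $W$. For $u\in T$ we get
\begin{equation}\label{eq:vanishing}
L^2u|_{X'}=0,\qquad Lu|_Y=0,\qquad Lu|_{X'\cap W}=0,\qquad u|_{Y\cap W}=0 .
\end{equation}
By Lemma~\ref{lem:kernel}, the same relations hold for $u^\vee$.

The classes in $T$ are primitive. By \eqref{eq:HR}, $T$ has a basis $u_1,\dots,u_t$ with $\int_Y\langle u_i,u_{i'}\rangle=\pm\delta_{ii'}$, the sign being the same for all $i$. Put $\cV:=V^*\boxtimes V$ and
\[
\alpha:=\pm\sum_{i=1}^t u_i^\vee\boxtimes u_i\ \in H^{2k}(Z,\cV).
\]
On $\Delta$ the local system $\cV$ is $\End V$, and we choose the sign so that $\int_\Delta\tr\alpha=t$.

The restriction of $V$ to $Y$ is irreducible, so $H^{2k}(\Delta,\End V)$ is a line. Therefore
\begin{equation}\label{eq:restriction}
\alpha|_\Delta=\frac{t}{rv}\,L^k\cdot\id .
\end{equation}
Let $e\in H^2(B,\cV)$ be the Gysin image of $\id\in H^0(E,\cV)$. Its restriction to $E$ is $E|_E\cdot\id$, and $\langle\id,\id\rangle=r$. The projection formula and \eqref{eq:restriction} give
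\begin{equation}\label{eq:e}
E\alpha=\frac{t}{rv}\,L_1^ke,\qquad\langle e,e\rangle=rE^2,\qquad\langle e,\alpha\rangle=\frac tv\,E\,L_1^k .
\end{equation}

Here is the step where the shape of the base locus is used.

\begin{proposition}\label{prop:primitive}
On $S$ we have $L_1\alpha=L_2\alpha=0$ and $(-1)^k\int_S\langle\alpha,\alpha\rangle\leq4t$.
\end{proposition}

\begin{proof}
By \eqref{eq:vanishing}, $L_1\alpha=0$ and $L_2^2\alpha=0$ on $Z$. By the same relations, $L_2\alpha$ vanishes on $(Y\cap W)\times X'$ and on $Y\times(X'\cap W)$. It vanishes on $\Delta$ for degree reasons. So $L_2\alpha$ is killed by $E$ and by every component of $F$. It follows that $A\,L_2\alpha=0$ on $\widehat Z$. As $2k+2\geq\dim\widehat Z$, Lemma~\ref{lem:gysin} gives $L_2\alpha|_S=0$.

Next, $\alpha$ vanishes on $F_1\times X'$. Pushing $A$ forward to $Z$ we obtain
\[
\int_S\langle\alpha,\alpha\rangle=a_2\int_ZL_2\langle\alpha,\alpha\rangle-\int_{Y\times F_2}\langle\alpha,\alpha\rangle .
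\]
The integral over $Z$ has absolute value at most $t$, by the choice of the $u_i$. Let $M$ be a resolution of a component of $Y\times F_2$. It has dimension $2k$, and on it $\alpha$ is killed by $L_1+L_2$. By Lemma~\ref{lem:limit}, $(-1)^k\int_M\langle\alpha,\alpha\rangle\geq0$. Since $F_2$ is effective and $a_2\leq4$, the inequality follows.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proposition}\label{prop:t}
With the notation of section~\ref{sec:class}, $t\leq Crv/\epsilon$.
\end{proposition}

\begin{proof}
Put
\[
\Phi:=\frac{\mu t^2}{rv}.
\]
Since $\mu\geq\epsilon/4$, it is enough to show that $\Phi\leq Ct$.

Choose K\"ahler forms in the classes $L$ on $Y$, $H$ on $B$ and $A$ on $\widehat Z$. For $\tau\geq1$ and $\eta>0$, consider on $S$ the K\"ahler form
\[
\kappa_\tau:=\tau L_1+H+\eta A .
\]
Write $\|\cdot\|_\tau$ for its Hodge norm, and put $f(\tau):=\|\alpha\|_\tau^2$. Terms $o(1)$ tend to zero with $\eta$, all other data being fixed. Note that either $H^0(S,\cV)=0$ or $V=\CC$.

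\emph{The norm of $e$.} The divisor $E|_S$ is effective and $H\pm E$ are nef. Hence
\[
\Big|\int_SE^2\kappa_\tau^{2k-2}\Big|\leq\int_SE\kappa_\tau^{2k-1}\leq\int_S\kappa_\tau^{2k}.
\]
We combine this with \eqref{eq:two}, \eqref{eq:e} and Proposition~\ref{prop:ample}(3). As $L_1^{k+1}=0$, we get
\begin{equation}\label{eq:norm-e}
\|e\|_\tau^2\leq Cr\int_SE\kappa_\tau^{2k-1}\leq Cr\mu v\,\tau^k+o(1).
\end{equation}

\emph{An upper bound for $f(\tau)$.} By Proposition~\ref{prop:primitive} and \eqref{eq:e}, on $S$ we have
\[
\kappa_\tau\alpha=-\frac t{rv}\,L_1^ke+\eta A\alpha .
\]
The last term has norm $o(1)$ by Lemma~\ref{lem:limit}. Since $0\leq L_1\leq\kappa_\tau/\tau$ as forms, \eqref{eq:product} gives $\|L_1^ke\|_\tau\leq C\tau^{-k}\|e\|_\tau$. Now \eqref{eq:middle}, Proposition~\ref{prop:primitive} and \eqref{eq:norm-e} yield
\begin{equation}\label{eq:upper}
f(\tau)\leq4t+C\tau^{-k}\Phi+o(1).
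\end{equation}

\emph{A lower bound for $f(1)$.} By \eqref{eq:e} and Proposition~\ref{prop:ample}(3),
\[
\int_S\langle H^{k-1}e,\alpha\rangle=\mu t .
\]
By \eqref{eq:CS} and \eqref{eq:product}, this is at most $C\|e\|_1\|\alpha\|_1$. With \eqref{eq:norm-e} we obtain a constant $c>0$, depending only on $n$, such that
\begin{equation}\label{eq:lower}
f(1)\geq2c\,\Phi-o(1).
\end{equation}

\emph{Comparison.} We apply Proposition~\ref{prop:growth}. If $V$ is nontrivial, then $g=0$. Suppose that $V=\CC$. Then $\int_S\alpha\kappa_u^k=-\mu t+o(1)$, independently of $u$. Since $H-L_2$ and $A-L_2$ are nef,
\[
\int_S\kappa_u^{2k}\geq u^kL_1^kL_2^{k+1}=u^kv^2 .
\]
So the integral term in Proposition~\ref{prop:growth} is at most $C\Phi\mu/v+o(1)$. As $\mu\leq\epsilon\leq\sqrt v$, this is at most $c\,\Phi+o(1)$ once $v$ exceeds a constant depending on $n$. For smaller $v$ there is nothing to prove, because smooth varieties of given dimension and bounded degree have bounded Betti numbers.

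So in all remaining cases \eqref{eq:upper} and \eqref{eq:lower} give, as $\eta\to0$,
\[
c\,\Phi\ \leq\ 4\tau^{k-\gamma}t+C\tau^{-\gamma}\Phi\qquad\text{for all }\tau\geq1 .
\]
Choose $\tau$, depending only on $n$, with $C\tau^{-\gamma}\leq c/2$. Then $\Phi\leq Ct$.
\end{proof}

\begin{proof}[Proof of the theorem]
The divisor $W$ is that of Proposition~\ref{prop:system}. Both sides of \eqref{eq:main} are additive in $V$, so we may assume that $V$ is irreducible of rank $r$. By Poincar\'e duality and Lemma~\ref{lem:kernel}, the rank in \eqref{eq:main} is
\[
d_k:=\dim K^{2n-k}(V^*)=\dim K^{2n-k}(V).
\]
Multiplication by $L$ maps $K^{2n-k}(V)$ to $K^{2n-k+2}(V)$. By hard Lefschetz its kernel is $L^{n-k}T$. Thus Proposition~\ref{prop:t} gives
\[
d_k\leq d_{k-2}+Crv/\epsilon\qquad(1\leq k<n).
\]
Since $d_{-1}=0$ and $d_0\leq r\leq rv/\epsilon$, the theorem follows.
\end{proof}

\section{Consequences}\label{sec:consequences}

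Let $t_k(X,V)$ be the least rank of $H^k(X,V)\to H^k(U,V)$ over the dense Zariski open sets $U\subset X$. We call it the \emph{generic Betti number}. It satisfies $t_1(X,V)=h^1(X,V)$ and $t_k(X,\CC)\geq h^{k,0}(X)$.

We use two known results. By Demailly \cite{Demailly}, there is an integer $m_n$ such that $2K_X+mL'$ is very ample for every ample $L'$ and every $m\geq m_n$. By Hwang--Keum \cite{HK}, there is $c_n>0$ with the following property. If $L$ is ample and $\epsilon(L)<c_n(L^n)^{1/n}$, then $X$ has a rational fibration whose very general fibre $G$ satisfies $0<\dim G<n$ and $L^{\dim G}\cdot G=\epsilon(L)^{\dim G}$.

\begin{corollary}\label{cor:canonical}
Assume that $K_X$ is ample. Let $V$ be semisimple of rank $r$, let $k<n$, and put $t_k=t_k(X,V)$. Then
\[
t_k\leq Cr\,K_X^n/\epsilon(K_X).
\]
In particular, either $t_k\leq Cr\,(K_X^n)^{1-1/n}$, or $X$ has a nontrivial rational fibration whose general fibre $G$ satisfies
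\[
K_X^{\dim G}\cdot G\leq\big(Cr\,K_X^n/t_k\big)^{\dim G}.
\]
\end{corollary}

\begin{proof}
Take $L=(m_n+3)K_X$. Both $L$ and $L-K_X$ are very ample, so the theorem applies. The alternative follows from the result of Hwang--Keum.
\end{proof}

\begin{corollary}
Let $X_0$ be a smooth projective variety of dimension $n\geq2$. There are an ample divisor $L$ on $X_0$ and a constant $C(X_0)$ with the following property. Let $X\to X_0$ be a connected \'etale cover of degree $d$, not necessarily Galois. Then either
\[
t_k(X,V)\leq C(X_0)\,\rk(V)\,d^{\,1-1/n}
\]
for all $k<n$ and all semisimple local systems $V$ on $X$, or $X$ has a nontrivial rational fibration whose general fibre $G$ has $L$-degree at most $d^{\,\dim G/n}$.
\end{corollary}

\begin{proof}
Take $L=2K_{X_0}+m_nL'$, with $L'$ ample enough that $L-K_{X_0}$ is effective. Its pull-back to any $X$ satisfies the hypotheses of the theorem and has degree $dL^n$. Distinguish according to whether $\epsilon(L|_X)$ is at least $\min(1,c_n)\,d^{1/n}$.
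\end{proof}

\begin{corollary}
Let $X$ and $L$ be as in the theorem.
\begin{enumerate}
\item If $n\geq3$, then $b_2(X)$ exceeds the Picard number of $X$ by at most $C_nL^n/\epsilon(L)$.
\item If $n\geq5$, then the algebraic classes have codimension at most $C_nL^n/\epsilon(L)$ among the Hodge classes of $H^4(X,\QQ)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\widetilde W$ be a resolution of $W$. By \cite[8.2.8]{Deligne}, the kernel of $H^k(X,\QQ)\to H^k(X\setminus W,\QQ)$ is the Gysin image of $H^{k-2}(\widetilde W,\QQ)$. This proves (1). For $k=4$, a Hodge class in this image lifts to a Hodge class of degree two, since polarizable Hodge structures are semisimple. Such a class is algebraic by the Lefschetz theorem.
\end{proof}

Finally we return to representation varieties.

\begin{corollary}
Let $X$, $L$ and $W$ be as in the theorem. Let $\rho:\pi_1(X)\to GL_r(\CC)$ be any semisimple representation, with local system $V$. Then the formal local ring of the representation variety at $\rho$ has embedding dimension at most $r^2(1+C_nL^n/\epsilon(L))$. If $n\geq3$, the classes supported on $W$ have codimension at most $C_nr^2L^n/\epsilon(L)$ in the obstruction space $H^2(X,\End V)$.
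\end{corollary}

\begin{proof}
The tangent space at $\rho$ has dimension at most $r^2+h^1(X,\End V)$. Restriction to $X\setminus W$ is injective on $H^1$. Now apply the theorem to the semisimple local system $\End V$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $X$ be a product of $n$ non-hyperelliptic curves of genus $g$, and let $L=K_X$. Then
\[
L^n=n!\,(2g-2)^n,\qquad\epsilon(L)=2g-2,\qquad t_k(X,\CC)\geq\binom nkg^k .
\]
So \eqref{eq:main} is optimal up to the constant for $k=n-1$. For smaller $k$ this example suggests the denominator $\epsilon(L)^{n-k}$. To reach it one would intersect $n-k$ members of $\cS'$ instead of one. Their common base locus over $Y\times W$ can then contribute to $L_2\alpha$, and we have not been able to control this term.
\end{remark}

\end{document}
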